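# An elementary proof of the presentation of the two-dimensional bordism bicategory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schommer-Pries gave finite presentations of the unoriented and oriented two-dimensional bordism bicategories. We give a short proof of both, for fully weak symmetric monoidal bicategories, with no singularity theory, Cerf theory or strictification. By rewriting finite graphs, we show that the invertible generators present the diffeomorphisms of 1-manifolds. Duals and adjoints then reduce the theorem to surfaces without corners, where it becomes a normal form computation in a Frobenius algebra.

## 1. The theorem

Let $\mathrm{Bord}$ be the symmetric monoidal bicategory of compact 0-manifolds, 1-bordisms, and surfaces with corners up to diffeomorphism rel boundary [SP]. Composition is gluing, $\otimes$ is disjoint union, and the constraints are mapping cylinders of the evident diffeomorphisms. We treat the unoriented and oriented versions together. In the oriented case, all embeddings and diffeomorphisms preserve orientation.

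A *cell* is a 2-morphism. Juxtaposition denotes composition of 1-morphisms and whiskering, a dot denotes vertical composition, and an object also denotes its identity. Constraints are omitted from the relations below. Proposition 1 shows that it does not matter how they are inserted.

**The unoriented presentation** has one object $X$ and two 1-morphisms, the *elbows* $c:1\to X\otimes X$ and $e:X\otimes X\to 1$. Let $\beta$ be the braiding of $X\otimes X$, and put
$$Z=(e\otimes X)(X\otimes c),\qquad Z'=(X\otimes e)(c\otimes X).$$
There are ten generating cells:

- the *cusp* $z:Z\Rightarrow X$ and its inverse;
- the *symmetries* $\tau_c:\beta c\Rightarrow c$ and $\tau_e:e\beta\Rightarrow e$ and their inverses;
- the *Morse cells* $\eta:1\Rightarrow ec$, $\ \varepsilon:ec\Rightarrow 1$, $\ \sigma^+:X\otimes X\Rightarrow ce$, $\ \sigma^-:ce\Rightarrow X\otimes X$.

Applying $\tau_c^{-1}$ and $\tau_e^{-1}$ and then $z$ gives a second cusp $z':Z'\Rightarrow X$. The relations are as follows.

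- **(R1)** The cells called inverses are inverses.
- **(R2)** $\tau_c\cdot(\beta\tau_c)$ and $\tau_e\cdot(\tau_e\beta)$ are the cells given by the syllepsis $\beta\beta\cong X\otimes X$.
- **(R3)** *Swallowtails.* The two cells $(X\otimes e\otimes X)(c\otimes c)\Rightarrow c$ given by $z$ and $z'$ agree. So do the two cells $(e\otimes e)(X\otimes c\otimes X)\Rightarrow e$.
- **(R4)** $(\sigma^+,\varepsilon)$ satisfy the triangle identities for $e\dashv c$, and $(\eta,\sigma^-)$ satisfy those for $c\dashv e$.
- **(R5)** *Cusp flips.* The composites
$$e\otimes X\overset{z'^{-1}}\Longrightarrow (X\otimes e)(ce\otimes X)\overset{\sigma^-}\Longrightarrow X\otimes e,\qquad e\otimes X\overset{\sigma^+}\Longrightarrow (e\otimes X)(X\otimes ce)\overset{z}\Longrightarrow X\otimes e$$
agree, and the mirror images of this equation hold.
- **(R6)** $\varepsilon\cdot(\tau_e c)=\varepsilon\cdot(e\tau_c)$.
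- **(R7)** $(\tau_c e)\cdot(\beta\sigma^+)=(c\tau_e)\cdot(\sigma^+\beta)$.

**The oriented presentation** has objects $X_+,X_-$ and elbows $c:1\to X_+\otimes X_-$ and $e:X_+\otimes X_-\to1$. Its generating cells are the four Morse cells and an invertible cusp for each of the two zigzags $X_\pm\to X_\pm$. Its relations are (R1) and (R3)–(R5), with braidings inserted to match the signs.

Let $F$ be the fully weak symmetric monoidal bicategory with either presentation. Send objects to points, elbows to arcs, and generating cells to discs. The two sides of each relation become discs with the same boundary, so we obtain a strict symmetric monoidal functor $E:F\to\mathrm{Bord}$.

> **Theorem** (Schommer-Pries). In both cases, $E$ is an equivalence of symmetric monoidal bicategories.

We prove that $E$ is a biequivalence. This is equivalent to having a symmetric monoidal inverse; see [G] and [GO, §1.1]. The proof does not use (R7), and it uses only one equation, any one, from each of (R3) and (R5). So it is immaterial which mirror images are listed.

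### Previous work

The proof in [SP] classifies the singularities of generic maps $\Sigma\to\mathbb R^2$ and $\Sigma\times I\to\mathbb R^2\times I$, using 28 jet strata for the latter. It also needs the Malgrange preparation theorem, multijet transversality, a calculus of graphs and foams, and new strictification theorems. Pstrągowski's framed analogue [P] builds on that machinery.

Lurie [Lu] sketches a proof of the much more general cobordism hypothesis, and Harpaz [Har] proves its one-dimensional case with $\infty$-categories. Haïoun [Hai], extending Juhász [J], uses Cerf theory to present oriented bordism bicategories relative to the sub-bicategory whose cells are diffeomorphisms. He refers to forthcoming work of Sytilidis for that sub-bicategory. I know of no earlier proof of the theorem that avoids the study of generic families of functions.

### What is new

The proof is new, and it never compares two decompositions of a surface. Apart from the elementary topology of 1-manifolds, it has three inputs:

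1. the Gurski–Osorno coherence theorem, which [SP] also uses;
2. the Joyal–Street theorem on string diagrams;
3. the existence of a handle decomposition of a compact surface.

The first two are stated in §2, and neither involves duals or bordisms. We use no lemma of [SP], no case of the cobordism hypothesis, and no classification of non-extended field theories. Unlike the method of [SP], ours is special to dimension two.

Several ideas are borrowed. Section 2 adapts Lambek's abstraction of a variable [La]. Section 3 uses Newman's induction [N] and the known fact that one swallowtail implies the other. Applying a standard handle along an embedding, and determining a handle by the one it cancels, both occur in [Lu, Hai]. The normal form in §5 is that of [A, K, TT]. Moving boundary to one side by duality is folklore.

## 2. Structural cells

A *signature* $\Sigma$ consists of generating objects and generating 1-morphisms between bracketed words in them. Let $\mathcal S(\Sigma)$ be the free symmetric monoidal bicategory on $\Sigma$. We call its 1-morphisms *terms* and its cells *structural*. Any assignment of values to the generators extends uniquely to a strict functor, which we call *substitution*.

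A structural cell is given by an *expression* built from *basic* cells by the two compositions and $\otimes$. The basic cells are the identities, the constraint cells and their inverses. Some depend only on objects. The others take terms as arguments: these are the identities, the associator and unitors of composition, the interchanger, and the pseudonaturality cells. We use three features of them:

- they are natural in their arguments;
- each argument occurs once in the source and once in the target;
- the arguments form disjoint composable chains.

The *diagram* of a term is its string diagram, regarded as an abstract finite acyclic directed graph. It has a labelled vertex for each occurrence of a generating 1-morphism, and its wires are labelled by generating objects. The inputs, the outputs, and the incoming and outgoing legs of each vertex are ordered. A *rigid isomorphism* of diagrams preserves all this. A structural expression matches the occurrences of generators in its source and target, and so induces a rigid isomorphism.

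We use two published results.

> **(GO)** [GO, Corollary 1.9] If $\Sigma$ has no generating 1-morphisms, any two parallel cells of $\mathcal S(\Sigma)$ are equal.
>
> **(JS)** [JS, Theorem 2.3] Diagrams up to rigid isomorphism form the free symmetric monoidal category on $\Sigma$.

By (JS), every diagram comes from a term. Also, every rigid isomorphism between the diagrams of parallel terms is induced by some structural expression. To see this, give the vertices distinct names and apply (JS) in the homotopy category of the resulting free bicategory. We need the corresponding uniqueness statement.

**Proposition 1.** *Suppose each generating 1-morphism has source $1$ or target $1$. Then parallel structural expressions inducing the same rigid isomorphism are equal as cells.*

We first treat signatures of a different kind.

**Lemma 2.** *Let $\Sigma$ be obtained from a set of initial objects by repeatedly adjoining a new object $Y$ together with one 1-morphism $g:A\to Y$, where $A$ is a word in earlier objects. If $U$ is a word in the initial objects, any two parallel cells of $\mathcal S(\Sigma)(U,V)$ are equal.*

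*Proof.* Write $\mathcal S=\mathcal S(\Sigma)$ and let $\mathcal S^\to$ be its arrow bicategory. The objects are the 1-morphisms of $\mathcal S$, the 1-morphisms are squares with invertible fillers, and the cells are pairs of cells compatible with the fillers. This bicategory is symmetric monoidal entrywise. Its constraint 1-morphisms are the pseudonaturality squares of those of $\mathcal S$, its constraint cells are pairs of constraint cells, and the axioms hold because they hold in each entry. Both projections to $\mathcal S$ are strict.

Define a substitution $\mathcal S\to\mathcal S^\to$, written $A\mapsto(p_A:A_0\to A)$, recursively. An initial object goes to its identity. For an adjoined $g:A\to Y$, put $p_Y=gp_A$ and send $g$ to the evident square with entries $\mathrm{id}_{A_0}$ and $g$.

The second projection of this functor is the identity. The first factors through the free symmetric monoidal bicategory on the initial objects. So a cell $\alpha:t\Rightarrow t'$ goes to a pair $(\alpha_0,\alpha)$ in which, by (GO), $\alpha_0$ depends only on $t$ and $t'$. Compatibility with the fillers then determines $\alpha p_U$. Since $p_U$ is a tensor product of identities, this determines $\alpha$. ∎

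*Proof of Proposition 1.* Give each occurrence of a generator its own name. The two expressions lift to parallel expressions in the new signature. So it suffices to show that parallel cells are equal when no generator is repeated in their source. We induct on the number of generators in the source. The base case is (GO).

Suppose a generator $g:1\to B$ occurs. For $g:B\to1$, reverse all 1-morphisms here and in Lemma 2. Let $g_U:U\to U\otimes B$ be the unit constraint followed by $U\otimes g$. To each term $t:U\to V$ containing $g$ exactly once, we attach a $g$-free term $\hat t:U\otimes B\to V$ and a structural cell
$$\theta_t:t\Rightarrow\hat t\,g_U .$$

For $t=g$, take $\hat t$ to be the constraint $1\otimes B\to B$, and choose $\theta_t$ by (JS). Next, use (JS) to choose structural cells
$$\begin{aligned}s(fg_U)&\cong(sf)\,g_U, & (fg_U)s&\cong\big(f(s\otimes B)\big)\,g_W,\\ s\otimes(fg_U)&\cong\big((s\otimes f)p\big)\,g_{W\otimes U},\quad & (fg_U)\otimes s&\cong\big((f\otimes s)q\big)\,g_{U\otimes W}.\end{aligned}\tag{1}$$
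Here $W$ is the source of $s$, and $p,q$ are the evident composites of constraints. We choose these four cells once, treating the objects and $s,f,g$ as free generators, and use them by substitution. For $g$-free $s$, define $\theta$ on $st$, $ts$, $s\otimes t$ and $t\otimes s$ to be $\theta_t$ followed by (1) with $f=\hat t$.

Call $\alpha:t\Rightarrow t'$ *good* if
$$\theta_{t'}\cdot\alpha\cdot\theta_t^{-1}=\hat\alpha\,g_U$$
for some $g$-free structural cell $\hat\alpha:\hat t\Rightarrow\hat t'$. By induction there is at most one such $\hat\alpha$ for given $t,t'$. It therefore suffices to show that every $\alpha$ is good.

Good cells are closed under vertical composition. They are closed under horizontal composition and tensor product with $g$-free cells, because (1) is natural in $s$ and $f$. It remains to treat a basic cell $\alpha$ with $g$ in one of its arguments, say $r:A\to A'$.

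By naturality of $\alpha$, the two copies of $\theta_r$ in $\theta_{t'}\cdot\alpha\cdot\theta_t^{-1}$ cancel. What remains is $\alpha$ evaluated at $\hat r g_A$ in place of $r$, composed on both sides with instances of (1) and their inverses.

This composite is a substitution instance of a generic one. In the generic version, $B$ and the objects along the chains of arguments are distinct generating objects, and $g$, $\hat r$ and the other arguments are generating 1-morphisms. That signature satisfies Lemma 2, with the first objects of the chains as initial objects. The generic composite has the form $wg_U\Rightarrow w'g_U$, where $w,w'$ are $g$-free and have rigidly isomorphic diagrams. By (JS) there is a $g$-free cell $\hat\alpha:w\Rightarrow w'$, and by Lemma 2 the composite equals $\hat\alpha g_U$. Substituting back shows that $\alpha$ is good. ∎

## 3. Diffeomorphisms of 1-manifolds

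We return to $F$. A *hole* is an additional generating 1-morphism, of any type. A *context* $K$ is a term in which each hole occurs once. We write $K[s]$ or $K[\alpha]$ for the result of filling a hole with a term or a cell. By functoriality of composition and $\otimes$, cells placed in different holes commute. For the same reason, every cell of $F$ is a vertical composite of structural cells and cells $K[\alpha]$ with $\alpha$ a generator.

Let $\gamma:K\Rightarrow K'$ be an expression in structural cells and generating cells. Naturality of the basic cells gives
$$\gamma[s']\cdot K[\alpha]=K'[\alpha]\cdot\gamma[s]\qquad\text{for every }\alpha:s\Rightarrow s'.\tag{2}$$

By (JS) and Proposition 1, each rigid isomorphism between hole-free diagrams determines exactly one structural cell, compatibly with composition. We may therefore specify a 1-morphism by its diagram. By (2), $K[\alpha]$ then depends only on $\alpha$ and the diagram of $K$.

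### Symmetries

An *isomorphism* of diagrams is like a rigid one, except that it may exchange the two legs of any elbow. In the oriented case the labels forbid this, so there is nothing to do.

For an elbow $v$ of a diagram $\Gamma$, let $\Gamma^v$ be $\Gamma$ with the legs of $v$ renumbered. The generator $\tau_c$ or $\tau_e$ gives a *flip* $\Gamma^v\Rightarrow\Gamma$. Flips commute with rigid isomorphisms by (2), and flips at different vertices commute. Relation (R2) says that flipping twice at $v$ is the identity.

Hence any composite of flips, inverse flips and structural cells can be rewritten as flips at distinct vertices followed by one rigid isomorphism. Both parts can be read off from the induced isomorphism of diagrams. So *each isomorphism determines exactly one such cell*, and we identify the two. Isomorphisms of contexts are also induced by expressions, so (2) applies to them.

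### Cusps

Removing the holes from a diagram $\Gamma$ leaves a compact 1-manifold $|\Gamma|$. Its boundary consists of the inputs, the outputs and the legs of the holes. The vertices $c$ and $e$ alternate along each component. If there are no holes, $|\Gamma|$ is the bordism $E(\Gamma)$.

Diffeomorphisms of 1-manifolds will fix the boundary and be taken up to isotopy. Such a diffeomorphism is determined by how it matches components and their directions, so it can be recovered from its mapping cylinder.

Call an expression or cell *cylindrical* if it is built without Morse cells. A cylindrical expression induces a diffeomorphism, since each step is an isomorphism of diagrams or the insertion or removal of a zigzag. If there are no holes, $E$ sends it to the mapping cylinder of that diffeomorphism.

**Proposition 3.**

*(a) Every diffeomorphism $|\Gamma|\to|\Gamma'|$ is induced by a cylindrical expression. Holes are allowed here.*

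*(b) Parallel cylindrical cells of $F$ that induce the same diffeomorphism are equal.*

*Proof.* (a) A circle has an even number of vertices. On an arc, the endpoints determine the parity of the number of vertices and the type of the first one. Inserting a zigzag adds two vertices and creates no directed cycle. Insert zigzags in $\Gamma$ and $\Gamma'$ until corresponding components have equally many vertices. The diffeomorphism is then isotopic to an isomorphism of diagrams.

(b) Call a wire $w$ *cancellable* if it joins two elbows and does not lie on a circle with only two vertices. Together with its two elbows, such a wire is the source of a generating cusp, up to a unique isomorphism. Replacing this piece by a hole leaves an acyclic diagram. We thus have an invertible *cancellation* $z_w$ with source $\Gamma$, which commutes with isomorphisms by (2). Every cylindrical cell is a composite of isomorphisms, cancellations and inverse cancellations.

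*Step 1: if distinct cancellable wires $w,w'$ share a vertex, then $z_w=z_{w'}$.* Both cancellations replace the same three-vertex path by one vertex, and their equality is a swallowtail.

To see that either swallowtail implies the other, consider two zigzags in series. This is an arc with four vertices and three inner wires $w_1,w_2,w_3$. We have $z_{w_1}=z_{w_3}$, since after the remaining cancellation both become the horizontal composite of the two cusps. Hence
$$z_{w_1}=z_{w_2}\iff z_{w_2}=z_{w_3}.$$
These equations are the two swallowtails, each with an extra elbow attached at one end. Attaching an elbow is a faithful functor, since attaching the opposite elbow undoes it up to a cusp. So the swallowtails are equivalent.

*Step 2.* Call a diagram *reduced* if it has no cancellable wire. A *reduction* is a sequence of cancellations ending at a reduced diagram. We claim that any two reductions of $\Gamma$ differ, as cells, by an isomorphism of their targets.

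By induction on the number of vertices, a reduction depends up to isomorphism only on its first wire. First wires in different components give the same result, because their cancellations commute. First wires sharing a vertex give the same result by Step 1. Any two cancellable wires in one component are joined by a chain of adjacent cancellable wires. This proves the claim.

*Step 3.* Choose a reduction $r_\Gamma$ of each $\Gamma$. If $\alpha:\Gamma\Rightarrow\Gamma'$ is an isomorphism or a cancellation, Step 2 shows that $r_{\Gamma'}\cdot\alpha\cdot r_\Gamma^{-1}$ is an isomorphism of reduced diagrams. The same then holds for every cylindrical $\alpha$.

In a reduced diagram, each arc has at most one vertex, and each circle has exactly one $c$ and one $e$. An isomorphism of reduced diagrams is therefore determined by the diffeomorphism it induces. Hence so is $\alpha$. ∎

### Local moves

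Every 1-bordism between objects of $F$ is diffeomorphic to some $|\Gamma|$: put zero or one vertex on each arc, as its endpoints require, and two on each circle. By Proposition 3, we may now regard **1-bordisms as 1-morphisms of $F$, and diffeomorphisms as cells**.

**Lemma 4.** *Let $\alpha:P\Rightarrow P'$ be a cell and $j$ an embedding of $P$ in the interior of a 1-bordism $M$. Let $M_j$ be obtained by replacing $j(P)$ by $P'$. There is a cell $\alpha_j:M\Rightarrow M_j$ with the following properties.*

1. *For any context $K$, we have $K[\alpha]=\alpha_j$, where $j$ is the inclusion. The bordism $E(\alpha_j)$ is $E(\alpha)$ glued to the cylinder on the rest of $M$.*
2. *The construction commutes with diffeomorphisms of $M$, and hence with isotopies of $j$.*
3. *The map $\alpha\mapsto\alpha_j$ preserves vertical composition and extends diffeomorphisms by the identity. Also $(\alpha_j)_k=\alpha_{kj}$.*
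4. *Moves along disjoint embeddings commute.*

*Proof.* Write the closure of $M\setminus j(P)$ as $|K|$ for a context $K$, by placing alternating elbows on it. If every component gets at least one elbow, there is no directed cycle. Put $\alpha_j=K[\alpha]$. Proposition 3(a) and equation (2) show that this is independent of $K$ and commutes with diffeomorphisms. This gives 1 and 2. Property 3 follows from functoriality of $K[-]$ and substitution of one context into another. For 4, use a context with two holes. ∎

## 4. Bands

Applying $\eta$ along the empty embedding gives the *birth* of a circle. Applying $\varepsilon$ to a circle $C\subset M$ gives its *death* $\varepsilon_C$. This does not depend on the parametrization of $C$. In the oriented case there is only one up to isotopy. In the unoriented case, $(\tau_ec)\cdot(e\tau_c)^{-1}$ is the reflection of $|ec|$, and (R6) says that $\varepsilon$ is invariant under it.

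A *band* $b$ on $M$ is an unordered pair of disjoint closed intervals in the interior, its *feet*, with a bijection between the endpoints of one and those of the other. The surgery $M_b$ replaces the feet by two arcs joining corresponding endpoints. In the oriented case, the orientation must extend over these arcs.

A *chart* for $b$ is an embedding $j$ of the source of $\sigma^+$ or $\sigma^-$ onto the feet such that $M_j=M_b$. Up to isotopy, each of these two generators has four charts, or two in the oriented case.

**Lemma 5.** *All charts, for both generators, give the same cell $\sigma_b:M\Rightarrow M_b$.*

*Proof.* First suppose that both feet lie in an interval of $M$ and that surgery splits a circle $C$ off this interval. Let $j$ be any $\sigma^+$-chart. One of the new arcs, $c$ or $e$, lies on $C$. Accordingly, $\sigma^+_j$ followed by $\varepsilon_C$ is an embedded copy of
$$e\Rightarrow ece\Rightarrow e\qquad\text{or}\qquad c\Rightarrow cec\Rightarrow c.$$
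By (R4),
$$\varepsilon_C\cdot\sigma^+_j\ \text{ is the evident diffeomorphism } M\to M_b\setminus C.\tag{3}$$

Now let $b$ be arbitrary. Cut each foot into thirds, and let $b_1,b_2$ be the two parallel bands on the outer thirds. Surgery on both gives $M_b\sqcup C$, where $C$ is the circle between them. For any $\sigma^+$-charts $j_1,j_2$ of $b_1,b_2$, Lemma 4 gives
$$\varepsilon_C\cdot\sigma^+_{j_2}\cdot\sigma^+_{j_1}=\varepsilon_C\cdot\sigma^+_{j_1}\cdot\sigma^+_{j_2}.$$
After surgery on either band, the other is of the special kind above. Widen each of $b_1,b_2$ to $b$ by an isotopy. By (3), the equation then reads $\sigma^+_{j_1}=\sigma^+_{j_2}$. Since $j_1$ and $j_2$ were independent choices, all $\sigma^+$-charts of $b$ give the same cell.

Finally, any cusp flip equates two cells $P\Rightarrow P'$, where $P$ and $P'$ are pairs of arcs that pair the same four endpoints differently. One side contains a single $\sigma^-$, the other a single $\sigma^+$, and the rest is cylindrical. By Lemma 4 it therefore reads $\sigma^-_i=\sigma^+_{i'}$. Both bands have one foot on each arc of $P$ and produce the same pairing. They are thus isotopic, and we may take them equal.

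Given a $\sigma^-$-chart $j$ of $b$, choose an embedding $k$ of $P$ onto a neighbourhood of the feet with $ki=j$. Then $\sigma^-_j=\sigma^+_{ki'}$, and $ki'$ is a chart of $b$. ∎

It follows that
$$\text{a birth, followed by any band joining the new circle to } M,\text{ is the evident diffeomorphism.}\tag{4}$$
Indeed, move one foot to the arc $e$ of the new circle $|ec|$, and choose the $\sigma^-$-chart that is the identity on this foot. The composite is then an embedded copy of the triangle identity $c\Rightarrow cec\Rightarrow c$.

## 5. Surfaces without corners

Let $\mathcal C\simeq F(1,1)$ be the category of closed 1-manifolds and cells. By Lemma 4 it is symmetric monoidal under $\sqcup$, with diffeomorphisms as constraints. In this section, juxtaposition denotes composition in $\mathcal C$.

**Proposition 6.** *For every closed 1-manifold $N$, the functor $E$ maps $\mathcal C(\emptyset,N)$ bijectively onto the set of compact surfaces with boundary $N$, up to diffeomorphism rel boundary.*

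*Proof.* Handles of index 0, 1 and 2 are the images of births, bands and deaths. So the existence of handle decompositions gives surjectivity. For injectivity we put every cell into a normal form.

**The Frobenius algebra.** Fix a direction on the circle $S=|ec|$, and let $\varphi:S\to S$ be the reflection. A band either joins two circles, splits one circle in two, or is *twisted*, turning one circle into one circle. These three kinds give cells
$$m:S\sqcup S\to S,\qquad \Delta:S\to S\sqcup S,\qquad T:S\to S.$$
For $m$ and $\Delta$ we use bands and identifications that respect directions. In the oriented case, ignore everything involving $\varphi$, $T$, or the element $\kappa$ below.

In each case the band is unique up to isotopy. Lemmas 4 and 5 therefore show that $m$ is commutative, and that $m$ and $\Delta$ commute with reflection.

For $\Delta$ and $T$, place the feet antipodally. The half-turn of $S$ is isotopic to the identity and preserves the band. For a splitting band it exchanges the two resulting circles, so $\Delta$ is cocommutative. For a twisted band it reverses the resulting circle, so $\varphi T=T$. In particular, neither cell depends on the remaining choice in identifying its target.

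Performing two disjoint surgeries in both orders gives the following identities.

| Two bands | Identity |
|---|---|
| joining three circles in a chain | $m(m\sqcup S)=m(S\sqcup m)$ |
| parallel splitting bands on one circle | $(\Delta\sqcup S)\Delta=(S\sqcup\Delta)\Delta$ |
| one joining two circles, one splitting the first | $\Delta m=(S\sqcup m)(\Delta\sqcup S)$ |
| one joining two circles, one twisted on the first | $Tm=m(T\sqcup S)$ |
| one splitting and one twisted, with alternating feet on one circle | $m(\varphi\sqcup S)\Delta=TT$ |

In the last row, doing the splitting band first leaves a band that joins the two circles against their directions. Doing the twisted band first reverses one foot of the other band, which thus becomes twisted.

By (3) and (4), $\varepsilon$ is a counit and $\eta$ is a unit. So $S$ is a commutative Frobenius algebra. The involution $\varphi$ preserves $m$ and $\Delta$, and hence also $\eta$ and $\varepsilon$.

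In the commutative monoid $\mathcal C(\emptyset,S)$, put
$$h=m\Delta\eta,\qquad \kappa=T\eta .$$
Both elements are fixed by $\varphi$. By the Frobenius identity, multiplication by any element can be moved through $\Delta$ to either output. The table now shows that $m\Delta$, $T$ and $m(\varphi\sqcup S)\Delta$ are multiplication by $h$, $\kappa$ and $\kappa^2$ respectively. Since $\varphi T=T$,
$$h\kappa=m(T\sqcup S)\Delta\eta=m(\varphi T\sqcup S)\Delta\eta=\kappa^3 .\tag{5}$$

**The normal form.** Let $\Delta_n:S\to S^{\sqcup n}$ be the iterated coproduct, with $\Delta_0=\varepsilon$. A *block* is a cell
$$D\,\Delta_n(h^a\kappa^k):\emptyset\to S^{\sqcup n},$$
where $D$ applies $\varphi$ to some subset of the outputs. Replacing this subset by its complement does not change the block, because $\varphi$ fixes $h$ and $\kappa$.

Every cell out of $\emptyset$ is a composite of diffeomorphisms, births, deaths and bands. After parametrizing the circles at each stage, it is therefore built from permutations and $\eta,\kappa,\varphi,\Delta,\varepsilon,m$. Each of these operations turns a disjoint union of blocks, with outputs in any order, into another such union. This is immediate except for $m$, where there are two cases.

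- Suppose $m$ joins outputs of different blocks. Pass to complements so that neither output is reflected. The Frobenius identity then merges $\Delta_n(x)$ and $\Delta_{n'}(x')$ into $\Delta_{n+n'-1}(xx')$.
- Suppose $m$ joins two outputs of one block. Pass to the complement if necessary so that at most one is reflected. Then $\Delta_n(x)$ becomes $\Delta_{n-1}(hx)$ or $\Delta_{n-1}(\kappa^2x)$.

If $k\ge1$, we can remove $D$ by moving a factor $\kappa$ to each reflected output in turn and using $\varphi T=T$. We can also make $a=0$ by (5). Thus every cell $\emptyset\to N$ is a disjoint union of blocks of the forms
$$D\,\Delta_n(h^a)\qquad\text{and}\qquad\Delta_n(\kappa^k),\quad k\ge1 .$$

The functor $E$ sends the first to a connected orientable surface of Euler characteristic $2-2a-n$. Up to complement, $D$ is the set of boundary circles whose given direction disagrees with an orientation of this surface. It sends the second to a connected non-orientable surface of Euler characteristic $2-k-n$. So the surface determines all the blocks and the circles of $N$ belonging to each. This proves injectivity. ∎

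## 6. Proof of the theorem

Every compact 0-manifold is a finite union of points, so $E$ is essentially surjective on objects. In §3 we saw that every 1-bordism between objects of $F$ is diffeomorphic to the image of a term. It remains to show that $E$ is bijective on the cells $f\Rightarrow f'$, for all $f,f':A\to B$.

The cusps make each generating object dualizable in the homotopy category. Hence $A$ has a dual $A^*$, with a coevaluation $c_A$. The functor
$$F(A,B)\to F(1,B\otimes A^*),\qquad f\mapsto(f\otimes A^*)\,c_A,$$
is an equivalence, with inverse given by the evaluation. The same holds in $\mathrm{Bord}$, and $E$ commutes with these functors. So we may assume $A=1$.

By (R4), $c$ and $e$ have right adjoints. So do the constraint 1-morphisms, since they are equivalences. Right adjoints pass to composites and tensor products, so $f$ has a right adjoint $f^R$. Composing with the unit gives a bijection
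$$\{\text{cells } f\Rightarrow f'\}\;\cong\;\{\text{cells }\mathrm{id}_1\Rightarrow f^Rf'\}.$$
Since $E$ preserves adjunctions, it carries this to the corresponding bijection in $\mathrm{Bord}$. The 1-manifold $f^Rf'$ is closed, so Proposition 6 completes the proof. ∎
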